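\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hp}{\mathcal{H}^+}
\newcommand{\M}{\mathcal{M}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\heading}[1]{\vspace{6mm}\noindent{\bf #1}.\par\nobreak\vspace{2mm}}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}.\ }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\title{\sl A short proof of the Barbaroux-Esteban-S\'er\'e theorems
on Mittleman's max-min principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\sl
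Barbaroux, Esteban and S\'er\'e showed that, for weak electronic
repulsion and closed shells, the Dirac-Fock ground state and its own
positive projector solve Mittleman's max-min problem. They also showed
that this fails, for a large speed of light, when one electron is
added. We give short proofs of both theorems, without bifurcation
theory, nonlinear min-max theory or expansions of spectral projectors.
The negative result comes from a virial identity and Kramers
degeneracy, and it extends to every odd number of electrons.
\end{abstract}

\heading{1 - Introduction}

The Dirac-Fock (DF) equations are the usual mean-field model for a
heavy atom. Their energy is unbounded below, so a minimization makes
sense only after a space of electronic states has been selected.
Mittleman \cite{Mit} argued, from quantum electrodynamics, that the
right space is the positive spectral subspace of the DF operator
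itself. In the electron-positron Hartree-Fock theory of
\cite{BBHS,BFHS} this leads to a max-min problem: minimize the energy
in a given electronic space, then maximize over the space.
``Conjecture M'' asserts that a DF solution, together with its own
positive subspace, solves this problem.

\medskip
Barbaroux, Esteban and S\'er\'e \cite{BES} tested the conjecture for a
small coupling constant $\kappa$. It is true if the electrons exactly
fill the first shells of the linear problem \cite[Theorem 9]{BES}. It
is false if there is one more electron and the speed of light $c$ is
large \cite[Theorem 11]{BES}. Both proofs depend on the nonlinear
min-max theory of \cite{ES1}. The second one also uses a
Lyapunov-Schmidt reduction, an expansion of spectral projectors in
$\kappa$ and then in $1/c$, an expansion of eigenfunctions in the
Schwartz topology, and an analysis at spatial infinity.

Huber and Siedentop \cite{HS} later constructed the closed shell
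solution, and proved its minimality, in an explicit range of
parameters. The case of one electron is studied in \cite{BHS}. Meng
\cite{Meng}, building on \cite{Sere}, proved that the max-min level and
the DF ground state energy differ by $O(\kappa^2/c^4)$. See \cite{ELS}
for a survey. We know of no proof of the negative theorem of \cite{BES}
other than the original one.

\medskip
Here we prove both theorems from textbook facts. The simplification
comes from three observations.
\begin{itemize}
\item Projecting a solution on the positive subspace of any mean-field
operator lowers its energy. This is a direct computation, and it
replaces the min-max theory.
\item If two solutions both solve the max-min problem, the difference
of their mean fields maps each solution into the positive subspace of
the other. This relation is exact. To let $c\to\infty$ in it, Leibniz'
rule is enough.
\item The limiting relation and the identity
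$x\cdot\nabla|x|^{-1}=-|x|^{-1}$ force the two solutions to merge. For
an odd number of electrons, a solution and its time reversal cannot
merge.
\end{itemize}

Several ideas are borrowed. The comparison of a solution with its image
under a symmetry comes from \cite{BES}. So does the multiplier
$\al\cdot x$, which is used there on large spheres, whereas we
symmetrize and integrate over the whole space. The gap inequality
(\ref{swap}) is the argument of Bach, Lieb, Loss and Solovej
\cite{BLLS}; see also \cite{BFHS}. Lemma \ref{square} and its use with
Kato's inequality go back to \cite{CIL,BBHS}, and the sign condition
(\ref{signs}) is familiar from linear min-max principles \cite{GS}. The
fixed point argument of \S 3 is a qualitative form of the approach of
\cite{HS}; for closed shells, our contribution is Lemma \ref{proj}.

\medskip
In \S 2 we fix the notations, prove two lemmas and reduce the main
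results (Theorems \ref{closed} and \ref{odd}) to two propositions.
These are proved in \S 3 and \S 4.

\heading{2 - Notations and main results}

We keep the setting and the units of \cite{BES}. On
$L^2=L^2(\R^3,\C^4)$, with norm $\|\cdot\|$, let
$$
H^c=-ic\,\al\cdot\nabla+c^2\beta,\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},
$$
where the $\sigma_j$ are the Pauli matrices. One has
$\|H^cf\|^2=c^2\|\nabla f\|^2+c^4\|f\|^2$. Put $v(x)=1/|x|$ and
$V=-n*v$, where $n\geq0$ is smooth, radial, compactly supported and of
integral $1$. Throughout, $c>1$. The operator $D=H^c+V$ is self-adjoint
on $H^1$. Its spectrum in $(-c^2,c^2)$ consists of eigenvalues
$0<\lambda^c_1<\lambda^c_2<\cdots$, whose eigenspaces $\M^c_j$ (the
shells) have finite dimensions $N^c_j$.

\medskip
Besides elementary spectral theory, we use two standard facts.

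\medskip\noindent
{\bf (A)} {\sl The inequalities of Hardy and Kato.} With
$\|f\|_*^2:=\la f,|\nabla|f\ra$,
$$
\|vf\|\leq2\|\nabla f\|,\qquad \la f,vf\ra\leq 2\|f\|_*^2 .
$$
{\bf (B)} {\sl The linear nonrelativistic limit} \cite[\S 6.1]{Th}. Let
$h=-\frac12\Delta+V$ on $L^2(\R^3,\C^2)$. As $c\to\infty$,
$$
(D-c^2-i)^{-1}\longrightarrow (h-i)^{-1}\oplus 0
\quad\mbox{in operator norm.}
$$
The negative spectrum of $h$ is an infinite sequence of eigenvalues of
finite multiplicity, tending to $0$, with exponentially decaying
eigenfunctions \cite[Chapter XIII]{RS}.

\medskip
Let $\delta$ be a self-adjoint operator of finite rank with range in
$H^{1/2}$, and let $\rho_\delta(x)=\mathrm{tr}_{\C^4}\,\delta(x,x)$.
Define
$$
(\Omega_\delta f)(x)=(v*\rho_\delta)(x)f(x)
-\int\frac{\delta(x,y)f(y)}{|x-y|}\,dy,
$$
$$
Q(\delta)=\tr(\Omega_\delta\delta)
=\iint\frac{\rho_\delta(x)\rho_\delta(y)-|\delta(x,y)|^2}{|x-y|}\,dx\,dy .
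$$
For $\delta=|u\ra\la u|$ we write $\Omega_u$. Setting
$(f\wedge u)(x,y)=f(x)\otimes u(y)-u(x)\otimes f(y)$, we have
$$
\Omega_uf=(v*|u|^2)f-\big(v*(u^*f)\big)u,\qquad
q(u,f):=\la f,\Omega_uf\ra=\frac12\iint\frac{|f\wedge u|^2}{|x-y|}\,.
$$
Thus $0\leq\Omega_u\leq v*|u|^2$, and for $\|u\|=1$, (A) gives
\begin{equation}\label{omega}
0\leq\Omega_u\leq2|\nabla|,\qquad
\|\Omega_uf\|\leq4\|\nabla f\|,\qquad
\|\Omega_u\|\leq2\|u\|_*^2\leq2\|\nabla u\| .
\end{equation}

Let $G_N$ be the set of $N$-dimensional subspaces of $H^{1/2}$. For
$W\in G_N$, let $\gamma_W$ be the orthogonal projector on $W$ and
$\Omega_W=\Omega_{\gamma_W}$. The DF energy and the mean-field operator
are
$$
\En(W)=\tr(D\gamma_W)+\frac\kappa2\,Q(\gamma_W),\qquad
H_W=D+\kappa\,\Omega_W ,
$$
traces being understood in the form sense. Since $\Omega_W$ is bounded,
$H_W$ is self-adjoint on $H^1$. Since the energy is quadratic in
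$\gamma_W$,
\begin{equation}\label{taylor}
\En(W')-\En(W)=\tr(H_W\delta)+\frac\kappa2\,Q(\delta),\qquad
\delta=\gamma_{W'}-\gamma_W .
\end{equation}

As $D$ is invertible, $\|Df\|\geq2a\|f\|_{H^1}$ for some $a=a(c)>0$.
For $c\geq4$, Hardy's inequality allows us to take $a=1$. We always
assume
$$
0<\kappa<\frac{a}{16N}\,.
$$
Then $\|H_Wf\|\geq a\|f\|_{H^1}$ by (\ref{omega}). So $H_W$ is
invertible and, the square root being operator monotone,
\begin{equation}\label{coerc}
|H_W|\geq a|\nabla|\qquad\mbox{for all }W\in G_N .
\end{equation}
Let $P^+_W=\chi_{(0,\infty)}(H_W)$, $P^-_W=1-P^+_W$ and
$\Hp_W=P^+_WL^2$.

\medskip
By a {\sl solution} we mean a solution of the DF equations with
positive multipliers, that is, a space $W\in G_N$ spanned by
eigenvectors of $H_W$ with positive eigenvalues. The two levels to be
compared are
$$
E^c_\kappa=\inf_{W\ {\rm solution}}\En(W),\qquad
e^c_\kappa=\sup_{\tW\in G_N}m(\tW),
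$$
where
$$
m(\tW)=\inf\big\{\En(W)\;:\;W\in G_N,\ W\subset\Hp_{\tW}\big\}.
$$

\lead{Remark} In \cite{BES}, $E^c_\kappa$ is introduced, for $c$ large
and $\kappa$ small, as the value of a min-max problem. By \cite{ES1},
that problem is solved by a solution of least energy, so the two
definitions agree. This identification plays no role in our proofs.

\medskip\noindent
{\bf Conjecture M} (\cite{BES}). {\it One has
$E^c_\kappa=e^c_\kappa$, and for some solution $W$ the couple
$(W,P^+_W)$ realizes the max-min: $\En(W)=m(W)=e^c_\kappa$.}

\begin{lemma}\label{proj}
Let $W$ be a solution and let $\tW\in G_N$. Then $W'=P^+_{\tW}W$
belongs to $G_N$ and $\En(W')\leq\En(W)$, with equality only if $W'=W$.
\end{lemma}

\noindent{\bf Proof}. Write $H=H_W$ and $P^\pm=P^\pm_{\tW}$. By
(\ref{omega}), $H\leq H_{\tW}+2N\kappa|\nabla|$. With (\ref{coerc}),
this gives
\begin{equation}\label{signs}
\la\psi,H\psi\ra\geq a\|\psi\|_*^2\ \ (\psi\in W),\qquad
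\la\eta,H\eta\ra\leq-\frac a2\|\eta\|_*^2\ \ (\eta\in P^-H^1).
\end{equation}
In particular $P^+$ is injective on $W$, so $W'\in G_N$. Choose an
orthonormal basis $(\psi_j)$ of $W$ in which the matrix
$\la\psi_l,P^+\psi_j\ra$ is diagonal, and put
$$
t_j=\|P^+\psi_j\|^{-1}\geq1,\qquad
\varphi_j=t_jP^+\psi_j,\qquad \eta_j=t_jP^-\psi_j,\qquad
\epsilon_j=\la\psi_j,H\psi_j\ra .
$$
The $\varphi_j=t_j\psi_j-\eta_j$ form an orthonormal basis of $W'$.
Since $t_j-1\leq(t_j^2-1)^{1/2}=\|\eta_j\|$,
$$
\|\varphi_j-\psi_j\|_*^2\leq
2\|\eta_j\|^2\|\psi_j\|_*^2+2\|\eta_j\|_*^2 .
$$
As $HW\subset W$, the vector $(H-\epsilon_j)\psi_j$ is a combination of
the $\psi_l$ with $l\neq j$. It is therefore orthogonal to $\psi_j$ and
to $\eta_j$. Using (\ref{signs}), we get
$$
\la\varphi_j,(H-\epsilon_j)\varphi_j\ra
=\la\eta_j,(H-\epsilon_j)\eta_j\ra
\leq-\frac a4\|\varphi_j-\psi_j\|_*^2 .
$$
So $\tr(H\delta)\leq-aS/4$, where $\delta=\gamma_{W'}-\gamma_W$ and
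$S=\sum_j\|\varphi_j-\psi_j\|_*^2$.

Next, $|\rho_\delta|\leq g_-g_+$ with
$g_\pm=(\sum_j|\varphi_j\pm\psi_j|^2)^{1/2}$. The Cauchy-Schwarz and
Kato inequalities yield
$$
Q(\delta)\leq\iint\frac{\rho_\delta(x)\rho_\delta(y)}{|x-y|}
\leq\iint\frac{g_-(x)^2g_+(y)^2}{|x-y|}\leq2S\|g_+\|^2\leq8NS .
$$
By (\ref{taylor}), $\En(W')-\En(W)\leq(4N\kappa-a/4)S$. This is
negative unless $S=0$. \fin

Lemma \ref{proj} shows that $e^c_\kappa\leq E^c_\kappa$. Call a
solution $W$ {\sl optimal} if $\En(W)=m(W)$. For such a solution,
\begin{equation}\label{chain}
E^c_\kappa\leq\En(W)=m(W)\leq e^c_\kappa\leq E^c_\kappa .
\end{equation}
Hence {\sl Conjecture M holds if and only if an optimal solution
exists.} Moreover, the case of equality in Lemma \ref{proj} gives
\begin{equation}\label{incl}
W\mbox{ optimal},\quad W'\mbox{ a solution of energy }E^c_\kappa
\quad\Longrightarrow\quad W'\subset\Hp_W ,
\end{equation}
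for otherwise $\En(P^+_WW')<E^c_\kappa=m(W)$.

\begin{lemma}\label{square}
Let $W$ be a solution such that $\gamma_W=\chi_{(0,\mu)}(H_W)$ for some
$\mu>0$. If $W'\in G_N$, $W'\subset\Hp_W$ and
$\delta=\gamma_{W'}-\gamma_W$, then
$$
\En(W')-\En(W)=\tr\big(\delta\,|H_W-\mu|\,\delta\big)
+\frac\kappa2\,Q(\delta).
$$
\end{lemma}

\noindent{\bf Proof}. Put $\delta_+=(1-\gamma_W)\delta(1-\gamma_W)$ and
$\delta_-=\gamma_W\delta\gamma_W$. Then $\delta^2=\delta_+-\delta_-$,
and $H_W-\mu=\pm|H_W-\mu|$ on the range of $\delta_\pm$. Since
$\tr\delta=0$ and $\gamma_W$ commutes with $H_W$,
$$
\tr(H_W\delta)=\tr\big((H_W-\mu)(\delta_++\delta_-)\big)
=\tr\big(|H_W-\mu|\,\delta^2\big).
$$
Now use (\ref{taylor}). \fin

We first consider {\bf closed shells}:
\begin{equation}\label{CS}
N=N^c_1+\cdots+N^c_I,\qquad I\geq1 .
\end{equation}

\begin{proposition}\label{exist}
Fix $c>1$ and assume (\ref{CS}). For $\kappa$ small, there is a
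solution $W$ which is the only minimizer of $\En$ among the elements of
$G_N$ contained in $\Hp_W$.
\end{proposition}

The proof is in \S 3. We deduce Theorem 9 of \cite{BES}.

\begin{theorem}\label{closed}
Fix $c>1$ and assume (\ref{CS}). For $\kappa$ small,
$E^c_\kappa=e^c_\kappa$, there is exactly one solution $W$ at this
level, and the couple $(W,P^+_W)$ realizes the max-min. Thus Conjecture
M is true.
\end{theorem}

\noindent{\bf Proof}. The solution $W$ of Proposition \ref{exist} is
optimal, so (\ref{chain}) applies. Any solution of energy $E^c_\kappa$
lies in $\Hp_W$ by (\ref{incl}), and therefore equals $W$. \fin

For {\bf open shells}, the obstruction is that optimal solutions are
asymptotically unique.

\begin{proposition}\label{merge}
Fix $N$ and take a sequence of parameters $(c,\kappa)$ with
$c\to\infty$ and $0<\kappa\to0$. If $W$ and $W'$ are optimal solutions
for each of these parameters, then $\|\gamma_{W'}-\gamma_W\|\to0$.
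\end{proposition}

The proof is in \S 4. The next statement contains Theorem 11 of
\cite{BES}.

\begin{theorem}\label{odd}
Let $N$ be a fixed odd integer, or let $N=N^c_1+\cdots+N^c_I+1$ with
$I$ fixed. There are $c_0,\kappa_0>0$ such that, for $c\geq c_0$ and
$0<\kappa\leq\kappa_0$, every solution $W$ satisfies $m(W)<\En(W)$.
Thus no couple $(W,P^+_W)$, with $W$ a solution, realizes the max-min,
and Conjecture M is false.
\end{theorem}

\noindent{\bf Proof}. Time reversal,
$Kf=\mathrm{diag}(\sigma_2,\sigma_2)\bar f$, is antiunitary and
satisfies $K^2=-1$. It commutes with $D$, and
$K\Omega_WK^{-1}=\Omega_{KW}$. So if $W$ is an optimal solution, so is
$KW$.

The bilinear form $(f,g)\mapsto\la Kf,g\ra$ is antisymmetric. If $N$ is
odd, this form is degenerate on $W$, so some nonzero $u\in W$ is
orthogonal to $KW$. Then $(\gamma_{KW}-\gamma_W)u=-u$, whence
$\|\gamma_{KW}-\gamma_W\|\geq1$. By Proposition \ref{merge}, there is
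no optimal solution for $c$ large and $\kappa$ small.

The same form is nondegenerate on $\M^c_j=K\M^c_j$, so $N^c_j$ is even
(Kramers degeneracy). Hence $N^c_1+\cdots+N^c_I+1$ is odd. By (B), for
$c$ large, $N^c_1+\cdots+N^c_I$ is at most the total multiplicity of
the first $I$ distinct eigenvalues of $h$. So only finitely many odd
values of $N$ occur, and the first case applies. \fin

For $c\geq4$, the radial symmetry of $n$ is not used in Theorems
\ref{closed} and \ref{odd}. By using it, we can also treat even values
of $N$. Esteban and S\'er\'e \cite{ES2} expected Conjecture M to fail
for all open shells. The following by-product, proved at the end of
\S 4, confirms this at weak coupling whenever the open shell is
irreducible under the usual action of $SU(2)$ on spinors by rotations.

\begin{corollary}\label{even}
Fix $N$, and then $c$ large enough. Suppose that
$N=N^c_1+\cdots+N^c_I+k$ with $0<k<N^c_{I+1}$, and that $\M^c_{I+1}$
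has no $SU(2)$-invariant subspace of dimension $k$. Then Conjecture M
is false for small $\kappa>0$.
\end{corollary}

\heading{3 - A contraction in the closed shell case}

\noindent{\bf Proof of Proposition \ref{exist}}. Fix
$\mu\in(\lambda^c_I,\lambda^c_{I+1})$. Let $\Gamma$ be the circle in
$\C$ with diameter $[0,\mu]$, and let $\mathcal B$ be the set of
bounded self-adjoint operators $B$ with
$\|B\|\leq\frac12\,\mathrm{dist}(\Gamma,\sigma(D))$. There is $b>0$
such that
\begin{equation}\label{res}
\|(D+B-z)f\|\geq\tfrac12\|(D-z)f\|\geq b\|f\|_{H^1}
\qquad(B\in\mathcal B,\ z\in\Gamma).
\end{equation}
By (\ref{res}) and the resolvent identity, the projector
$$
\gamma(B)=\chi_{(0,\mu)}(D+B)
=\frac1{2\pi i}\oint_\Gamma(z-D-B)^{-1}dz
$$
is a bounded Lipschitz function of $B\in\mathcal B$, with values in the
operators from $L^2$ to $H^1$. Its rank is constant, and equals $N$ by
(\ref{CS}).

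If $\delta$ is self-adjoint of rank at most $2N$, we can apply the last
bound in (\ref{omega}) to each of its eigenvectors. This gives
$\|\Omega_\delta\|\leq4N\|\delta\|_{L^2\to H^1}$. So for $\kappa$
small, $B\mapsto\kappa\,\Omega_{\gamma(B)}$ is a contraction of
$\mathcal B$ into itself. Let $B$ be its fixed point and $W$ the range
of $\gamma(B)$. Then $H_W=D+B$ and $\gamma_W=\chi_{(0,\mu)}(H_W)$, so
$W$ is a solution.

Let $W'\in G_N$ be contained in $\Hp_W$, and put
$\delta=\gamma_{W'}-\gamma_W$. From (\ref{res}),
$|H_W-\mu|\geq b|\nabla|$. The kernel $v$ is positive definite, so
Kato's inequality in the variable $x$ gives
$$
Q(\delta)\geq-\iint\frac{|\delta(x,y)|^2}{|x-y|}
\geq-2\,\tr(\delta|\nabla|\delta).
$$
By Lemma \ref{square},
$\En(W')-\En(W)\geq(b-\kappa)\,\tr(\delta|\nabla|\delta)$. For
$\kappa<b$ this is positive unless $W'=W$. \fin

\heading{4 - A virial identity in the open shell case}

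\noindent{\bf Proof of Proposition \ref{merge}}. We may assume
$c\geq4$, and it is enough to prove the convergence along a
subsequence. Write $H=H_W$ and $P^\pm=P^\pm_W$. By (A) and
(\ref{omega}),
\begin{equation}\label{pert}
\|(H-H^c)f\|\leq3\|\nabla f\|,\qquad
\|(H-c^2\beta)f\|\leq(c+3)\|\nabla f\| .
\end{equation}

\lead{Step 1: the lowest levels are occupied}
Take unit vectors $u\in W$ and $w\in\Hp_W\cap H^1$ with $w\perp W$.
Since $W$ is optimal, replacing $u$ by $w$ cannot lower the energy.
Formula (\ref{taylor}), with $\delta=|w\ra\la w|-|u\ra\la u|$, gives
\begin{equation}\label{swap}
\la w,Hw\ra-\la u,Hu\ra\geq\kappa\,q(u,w)\geq0 .
\end{equation}
Let $u_1,\dots,u_N$ be an orthonormal basis of $W$ made of eigenvectors
of $H$, with eigenvalues $\epsilon_1\leq\cdots\leq\epsilon_N$. By
(\ref{swap}), $H\geq\epsilon_N$ on $\Hp_W\ominus W$. Now $c^2$ is in
the essential spectrum of $H$, as one sees by applying (\ref{pert}) to
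$R^{-3/2}f(\cdot/R)$, with $\beta f=f$ and $R\to\infty$. Hence
$\epsilon_N\leq c^2$.

A unit eigenvector $u$ of $H$ with eigenvalue in $(0,c^2]$ satisfies
$$
c^4+c^2\|\nabla u\|^2=\|H^cu\|^2\leq(c^2+3\|\nabla u\|)^2 ,
$$
so $\|\nabla u\|\leq6c^2/(c^2-9)\leq14$. In particular, by
(\ref{omega}), $\|H-D\|\leq28N\kappa$.

\lead{Step 2: compactness}
By Step 1, $H-H^c$ is uniformly bounded. So the positive spectrum of
$H$ lies above $c^2-O(1)$, and
\begin{equation}\label{low}
\|(H^c-c^2)u_j\|=O(1).
\end{equation}
Also, (B) remains true with $H$ in place of $D$. Fix $\nu>0$ such that
$-\nu\notin\sigma(h)$ and $\Pi=\chi_{(-\infty,-\nu)}(h)\oplus0$ has
rank larger than $N$. Then $\chi_{(0,c^2-\nu)}(H)$ converges in norm to
the finite rank projector $\Pi$. So the bottom of the spectrum of $H$
on $\Hp_W\ominus W$ is eventually an eigenvalue $\epsilon_+<c^2-\nu$,
with a unit eigenvector $w$. Along a subsequence, $u_1,\dots,u_N,w$
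converge in $L^2$ to orthonormal vectors of $\mathrm{Ran}\,\Pi$, and
they stay bounded in $H^1$.

The same holds for an orthonormal basis $u_{N+1},\dots,u_{2N}$ of $W'$
made of eigenvectors of $H_{W'}$. For $1\leq j\leq2N$, let
$\phi_j=\lim u_j$. Then $\phi_j\in H^1$, $|x|\phi_j\in L^2$ and
$\beta\phi_j=\phi_j$. From now on,
$$
\delta=\gamma_{W'}-\gamma_W=\sum_{j=1}^{2N}s_j|u_j\ra\la u_j|,
\qquad\mbox{so that}\qquad
Q(\delta)=\sum_{j,l}s_js_l\,q(u_j,u_l),
$$
with $s_j=-1$ for $j\leq N$ and $s_j=1$ for $j>N$. Define also
$$
G(u,f)=\al\cdot(\nabla v*|u|^2)\,f-\al\cdot\big(\nabla v*(u^*f)\big)\,u .
$$
Hardy's inequality gives
\begin{equation}\label{pot}
\|v*(u^*f)\|_\infty\leq2\|u\|\,\|\nabla f\|,\qquad
\|\nabla v*(u^*f)\|_\infty\leq4\|\nabla u\|\,\|\nabla f\| .
\end{equation}
So the potentials $v*(u_j^*u_l)$ converge uniformly. Their gradients
are uniformly bounded, and converge in $L^1_{\rm loc}$ because
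$\nabla v\in L^1+L^\infty$. Therefore
$q(u_j,u_l)\to q(\phi_j,\phi_l)$, and $G(u_j,u_l)\to G(\phi_j,\phi_l)$
in $L^2$. Likewise $q(u_N,w)$ has a limit, which is positive because
the limits of $u_N$ and $w$ are orthonormal.

\lead{Step 3: the limiting relation}
We claim that
\begin{equation}\label{limit}
\sum_j s_j\,G(\phi_j,\phi_l)=0\qquad(1\leq l\leq2N).
\end{equation}
As $W$ and $W'$ play the same role, we may suppose $l>N$. By
(\ref{incl}), $u_l\in W'\subset\Hp_W$, and so
$$
\kappa\,\Omega_\delta u_l=H_{W'}u_l-H_Wu_l\ \in\ \Hp_W .
$$
Since $\kappa\neq0$, this means that $P^-\Omega_\delta u_l=0$.

The vector $\Omega_\delta u_l$ is a sum of $4N$ terms $gu_j$, where $g$
and $\nabla g$ are uniformly bounded by (\ref{pot}). For each of them,
$$
(H-c^2)(gu_j)=-ic\,(\al\cdot\nabla g)u_j+g\,(H^c-c^2)u_j+(H-H^c)(gu_j),
$$
and the last two terms are bounded in $L^2$ by (\ref{low}) and Step 1.
Summing, we find
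$$
(H-c^2)\,\Omega_\delta u_l=-ic\,F+O(1),\qquad
F:=\sum_js_j\,G(u_j,u_l).
$$
The left side is annihilated by $P^-$, so $\|P^-F\|=O(1/c)$.

Now fix $f\in H^1$ with $\beta f=-f$. By (\ref{pert}),
$c^2\|P^+f\|\leq\|(H+c^2)f\|=O(c)$. Hence
$$
\la f,F\ra=\la P^+f,F\ra+\la f,P^-F\ra\longrightarrow0 .
$$
So the left side of (\ref{limit}) is orthogonal to $\ker(\beta+1)$. It
also belongs to this space, since $\beta\phi_j=\phi_j$ and $\al$
anticommutes with $\beta$. This proves (\ref{limit}).

\lead{Step 4: the virial identity}
If $u,f\in H^1$ and $|x|u,\,|x|f\in L^2$, then
\begin{equation}\label{virial}
\mathrm{Re}\,\Big(\la(\al\cdot x)f,G(u,f)\ra
+\la(\al\cdot x)u,G(f,u)\ra\Big)=-q(u,f).
\end{equation}
Indeed, let $\Psi=f\wedge u$, and let the matrix
$A=(\al\cdot x)(\al\cdot\nabla v(x-y))$ act on the first factor of
$\C^4\otimes\C^4$. The two scalar products are
$\la f\otimes u,A\Psi\ra$ and $-\la u\otimes f,A\Psi\ra$, the integrals
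being absolutely convergent by Hardy's inequality. Their sum is
$\la\Psi,A\Psi\ra$. Now $A+A^*=2\,x\cdot\nabla v(x-y)$, the function
$|\Psi|^2$ is symmetric in $(x,y)$, and $\nabla v$ is odd. So the left
side of (\ref{virial}) equals
$$
\iint x\cdot\nabla v(x-y)\,|\Psi|^2
=\frac12\iint(x-y)\cdot\nabla v(x-y)\,|\Psi|^2
=-\frac12\iint\frac{|\Psi|^2}{|x-y|}\,,
$$
as claimed.

Apply (\ref{virial}) to $(\phi_j,\phi_l)$, multiply by $s_js_l$ and
sum. By (\ref{limit}) we get $\sum_{j,l}s_js_l\,q(\phi_j,\phi_l)=0$,
that is, $Q(\delta)\to0$.

Finally, take $\mu=(\epsilon_N+\epsilon_+)/2$. By (\ref{swap}),
$|H-\mu|\geq\frac\kappa2\,q(u_N,w)>0$ on $\Hp_W$. Since
$W'\subset\Hp_W$, Lemma \ref{square} gives
$$
0=\En(W')-\En(W)\geq
\frac\kappa2\Big(q(u_N,w)\,\tr\delta^2+Q(\delta)\Big).
$$
As $q(u_N,w)$ has a positive limit, $\tr\delta^2\to0$. \fin

\noindent{\bf Proof of Corollary \ref{even}}. By Proposition
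\ref{merge}, for $c$ large and $\kappa$ small, the projectors on any
two optimal solutions are at distance at most $1/4$. Fix such a
$c\geq4$, and suppose that optimal solutions $W$ exist along a sequence
$\kappa\to0$. Step 1 is valid at fixed $c$. It shows that, along a
subsequence, $\gamma_W$ converges in norm to the projector on
$\M^c_1\oplus\cdots\oplus\M^c_I\oplus U$, for some $k$-dimensional
space $U\subset\M^c_{I+1}$.

Rotations preserve optimality, so
$\|g\gamma_Ug^{-1}-\gamma_U\|\leq1/4$ for all $g\in SU(2)$. The Haar
average of $g\gamma_Ug^{-1}$ commutes with $SU(2)$ and lies within
$1/4$ of $\gamma_U$. Its spectral subspace for $(1/2,\infty)$ is thus
an invariant subspace of $\M^c_{I+1}$ of dimension $k$, contrary to the
assumption. \fin

\end{document}
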